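\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\pas}{\partial_s}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\de}{\,\mathrm d}

\begin{document}

\title{A short proof of long-time existence for the elastic flow of curves with partial free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Diana's long-time existence theorem for the elastic flow of a planar curve whose endpoints slide on a line. Close to the maximal time, we write the curve as a graph over a fixed smooth curve. The energy identity bounds the slope of this graph in a H\"older norm, and the linear Schauder estimate then bounds the solution in the class where it is defined. No evolution equation for the curvature, no smoothing result and no uniqueness theorem for the flow is needed. The argument also shows that the alternative of vanishing length can be removed from the statement.
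\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the $L^2$-gradient flow of the elastic energy
\[
\E(\gamma)=\int_\gamma k^2+\mu\de s\,,\qquad \mu>0\,,
\]
among planar curves whose endpoints are free to move along the horizontal axis. Here $k$ is the oriented curvature. We write $\tau=(\tau_1,\tau_2)$ for the unit tangent vector and $\ell$ for the length.

\medskip
For closed curves, global existence of the flow goes back to Polden~\cite{Polden} and to Dziuk, Kuwert and Sch\"atzle~\cite{DKS}, who estimated the derivatives of the curvature in $L^2$. Their method has been adapted to many boundary value problems, for instance to networks in~\cite{DLP,GMP} and to a length-preserving flow with free boundary in~\cite{DS}; see also the survey~\cite{MPP}. For sliding endpoints, Diana proved the following result. The definitions are recalled in Section~\ref{secflow}.

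\begin{teo}[{\cite[Theorem~1.1]{Diana}}]\label{thmDiana}
Let $\gamma_t$, $t\in[0,T)$, be a maximal solution to the elastic flow with admissible initial curve. Then $T=\infty$, or $\liminf_{t\to T}\ell(\gamma_t)=0$, or $\liminf_{t\to T}\tau_2=0$ at one of the endpoints.
\end{teo}

The proof in~\cite{Diana} bounds $\pas^2k$ and $\pas^6k$ in $L^2$. To control the boundary terms, it differentiates the boundary conditions twice in time and estimates a suitable tangential velocity. More recently, Benatti and Pluda~\cite{BP} treated a large class of flows of networks with a single higher order estimate, for the $L^2$-norm of the velocity. Their proof still differentiates the equation and the boundary conditions in time, and it builds on a local theory which includes geometric uniqueness and instantaneous smoothness.

\medskip
We show that the energy identity is the only integral estimate one needs. Our proof gives a slightly stronger statement.

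\begin{teo}\label{mainthm}
Let $\gamma_t$, $t\in[0,T)$, be a maximal solution to the elastic flow. If $T<\infty$, then
\[
\lim_{t\to T}\ \min\big\{|\tau_2(t,0)|,|\tau_2(t,1)|\big\}=0\,.
\]
\end{teo}

The idea is the following. If the conclusion fails, then near time $T$ the curves are graphs over one smooth curve, in a direction which is horizontal at the endpoints. The free boundary disappears, and the flow becomes a scalar equation for a function $u$ on a fixed interval. The energy identity bounds $\pax u$ in $C^{1/2}$. With this information, the Schauder estimate for $M=1+\|u\|_{4+\alpha}$ takes the form $M\le CM^{\vartheta}$ with $\vartheta<1$, so $u$ can be continued beyond $T$.

We use no result of~\cite{Diana}, and we prove the short-time existence statement that we need. Apart from textbook facts, the only external tool is Solonnikov's theorem for one linear scalar equation (Theorem~\ref{linear}).

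The closest argument we know is that of Abels and Butz~\cite{AB1,AB2} for the curve diffusion flow with a contact angle. They also use graphs over a reference curve and compactness under an $L^2$-bound on the curvature, and they restart the flow by a theory for rough initial data in weighted Sobolev spaces. Here the short estimate of Proposition~\ref{top} takes the place of that theory. The other ingredients are classical as well. H\"older bounds with exponents $1/2$ in space and $1/8$ in time are derived from an energy identity in~\cite{BF}, exit time arguments for graphs are familiar from convergence proofs such as~\cite{MP}, and absorbing lower order terms by interpolation is a standard device of Schauder theory.

\medskip
Section~\ref{secflow} contains the definitions and the energy identity. In Section~\ref{secshort} we derive the scalar problem and solve it for a short time. The a priori bounds are proved in Section~\ref{secbounds}, and the two theorems in Section~\ref{seclong}.

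\section{The elastic flow}\label{secflow}

\subsection{Preliminary definitions and notation}

A curve is a $C^1$ map $\gamma:[0,1]\to\R^2$, and it is regular if $\pax\gamma$ never vanishes. In this case we set $\pas=|\pax\gamma|^{-1}\pax$ and $\tau=\pas\gamma$, and we let $\nu=(-\tau_2,\tau_1)$. Thus $\pas\tau=k\nu$ and $\langle q,\nu\rangle=\det(\tau,q)$ for every $q\in\R^2$. The letter $y$ always denotes a point of $\{0,1\}$.

We denote by $\hat\gamma$ the reparametrization of $\gamma$ on $[0,1]$ with constant speed. Since $\pax\hat\gamma=\ell(\gamma)\,\tau\circ\theta$, where $\theta$ is the inverse of the normalized arclength, the map $\gamma\mapsto\hat\gamma$ is continuous on regular curves for the $C^1$ topology.

Let $I$ be a compact interval. For a function on $I\times[0,1]$, let $[\,\cdot\,]_{\beta,0}$ and $[\,\cdot\,]_{0,\beta}$ be the $\beta$-H\"older seminorms in $t$ and in $x$. For $l\in\{0,\dots,4\}$ and $\alpha\in(0,1)$, we abbreviate by $X^{l+\alpha}(I)$ the parabolic H\"older space $C^{\frac{l+\alpha}4,l+\alpha}(I\times[0,1])$, with norm
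\[
\|u\|_{l+\alpha}=\sum_{4i+j\le l}\|\pat^i\pax^ju\|_\infty+\sum_{4i+j=l}[\pat^i\pax^ju]_{0,\alpha}+\sum_{0<l+\alpha-4i-j<4}[\pat^i\pax^ju]_{\frac{l+\alpha-4i-j}4,0}\,.
\]
We will use three direct consequences of this definition. First,
\begin{equation}\label{product}
\|vw\|_\alpha\le\|v\|_\infty\|w\|_\alpha+\|v\|_\alpha\|w\|_\infty\,.
\end{equation}
Second, if $w\in X^{4+\alpha}([0,\delta])$ with $\delta\le1$ and $w(0,\cdot)=0$, then
\begin{equation}\label{small}
\|w\|_{3+\alpha}\le C\delta^{\min\{\alpha,1-\alpha\}/4}\,\|w\|_{4+\alpha}\,.
\end{equation}
Indeed, $|\pax^jw|\le\delta^{\alpha/4}\|w\|_{4+\alpha}$ for $j\le4$, and each time seminorm on the left gains at least a factor $\delta^{(1-\alpha)/4}$. Third, if $\varphi:I\times[0,1]\to[0,1]$ is Lipschitz, composition with $(t,x)\mapsto(t,\varphi(t,x))$ preserves the H\"older regularity of each derivative of a map $\gamma\in X^{4+\alpha}(I)$. By the chain rule, $\gamma(t,\varphi(t,x))$ then belongs to $X^{4+\alpha}(I)$ whenever $\varphi$ does.

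\subsection{Definition of the geometric problem}

We fix $\alpha\in(0,1)$ and write $\gamma_t=\gamma(t,\cdot)$. The flow is given by the motion equation
\begin{equation}\label{motion}
\langle\pat\gamma,\nu\rangle=V:=-2\pas^2k-k^3+\mu k
\end{equation}
and the Navier boundary conditions
\begin{equation}\label{navier}
\gamma_2=0\,,\qquad k=0\,,\qquad(-2\pas k\,\nu+\mu\tau)_1=2\pas k\,\tau_2+\mu\tau_1=0\qquad\text{at }x=0,1\,.
\end{equation}
Both are invariant under horizontal translations and under time-dependent increasing reparametrizations. As in~\cite{Diana}, curves which differ by such a reparametrization are identified.

\begin{dfnz}
A family of curves is a \emph{solution to the elastic flow} in a compact interval $I$ if it has a parametrization $\gamma\in X^{4+\alpha}(I)$ such that every $\gamma_t$ is regular and \eqref{motion}, \eqref{navier} hold. It is a solution in $[0,T)$ if it is a solution in $[0,T']$ for every $T'<T$. Such a solution is \emph{maximal} if it is not the restriction of a solution in $[0,\widetilde T]$ with $\widetilde T>T$.
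\end{dfnz}

An \emph{admissible} initial curve in~\cite{Diana} is a regular curve of class $C^{4+\alpha}$ which satisfies~\eqref{navier}, has $\tau_2>0$ at both endpoints, and fulfils an additional fourth order boundary condition. This last condition plays no role below.

\subsection{Energy monotonicity}

We prove the energy identity directly in the class $X^{4+\alpha}$, where $\pat k$ need not exist.

\begin{prop}\label{energy}
Along every solution to the elastic flow, $\displaystyle\frac{d}{dt}\E(\gamma_t)=-\int_{\gamma_t}V^2\de s$.
\end{prop}

\begin{proof}
Let $W=-2\pas k\,\nu+(\mu-k^2)\tau$, so that $\pas W=V\nu$. The first variation of $\E$ at $\gamma_t$ in a direction $\psi\in C^2$ is
\[
\int_{\gamma_t}2k\langle\nu,\pas^2\psi\rangle+(\mu-3k^2)\langle\tau,\pas\psi\rangle\de s
=\Big(2k\langle\nu,\pas\psi\rangle+\langle W,\psi\rangle\Big)\Big|_0^1-\int_{\gamma_t}V\langle\nu,\psi\rangle\de s\,.
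\]
We take $\psi=\gamma_{t+h}-\gamma_t$. At the endpoints $k=W_1=\psi_2=0$, hence the boundary term vanishes. Moreover, $\pax\psi$ and $\pax^2\psi$ are $O(|h|^{(2+\alpha)/4})$, and the integrand of $\E$ with respect to $\mathrm dx$ is a smooth function of $(\pax\gamma,\pax^2\gamma)$. Taylor's formula therefore gives
\[
\E(\gamma_{t+h})-\E(\gamma_t)=-\int_{\gamma_t}V\langle\nu,\psi\rangle\de s+O(|h|^{1+\alpha/2})\,.
\]
We divide by $h$ and use that $\psi/h\to\pat\gamma$ uniformly.
\end{proof}

\section{Short-time existence}\label{secshort}

\subsection{Definition of the analytic problem}

\begin{dfnz}
A \emph{frame} consists of smooth maps $\sigma,N:[0,1]\to\R^2$ and a number $r>0$ such that
\begin{enumerate}
\item $J(x,z):=\det\big(\sigma'(x)+zN'(x),N(x)\big)>0$ for $x\in[0,1]$ and $|z|\le r$;
\item $\sigma(y)_2=0$, and near each $y$ the map $\sigma$ is affine and $N$ is constant and horizontal.
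\end{enumerate}
The \emph{graph} of a function $u$ with $|u|\le r$ is $\Gamma=\sigma+uN$.
\end{dfnz}

Since $\det(\pax\Gamma,N)=J(x,u)>0$, every graph is regular, and its endpoints lie on the axis. In the following, a \emph{coefficient} is a smooth function of $(x,u,\pax u)\in[0,1]\times[-r,r]\times\R$. For example, $J$ and $|\pax\Gamma|$ are positive coefficients. From $k=\det(\pax\Gamma,\pax^2\Gamma)/|\pax\Gamma|^3$ we get
\begin{equation}\label{kgraph}
k=\frac{J}{|\pax\Gamma|^3}\,\pax^2u+B\,,\qquad\langle\pat\Gamma,\nu\rangle=\frac{J}{|\pax\Gamma|}\,\pat u\,,
\end{equation}
where $B$ is a coefficient which vanishes for $x$ near $0$ and $1$.

The $x$-derivative of a coefficient is affine in $\pax^2u$. Hence, differentiating $k$ twice, we see that~\eqref{motion} is equivalent to $\pat u+a[u]\pax^4u=f[u]$, where
\begin{equation}\label{structure}
a[u]=\frac2{|\pax\Gamma|^4}\,,\qquad f[u]=\big(b_0+b_1\pax^2u\big)\pax^3u+\sum_{i=0}^3c_i\,(\pax^2u)^i
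\end{equation}
for some coefficients $b_i,c_i$. Their expression is irrelevant.

At an endpoint, $k=0$ if and only if $\pax^2u=0$, and in this case $\pas k=J|\pax\Gamma|^{-4}\pax^3u$. Moreover, $J=-\sigma_2'N_1$ there, so $(\pax\Gamma)_2=\sigma_2'\ne0$. The last condition in~\eqref{navier} thus reads
\[
\pax^3u=g[u]:=-\frac{\mu\,|\pax\Gamma|^4(\pax\Gamma)_1}{2J\sigma_2'}\,,
\]
and $g[u](t,y)$ is a smooth function of $\pax u(t,y)$.

We conclude that, for $u\in X^{4+\alpha}(I)$ with $|u|\le r$, the graph $\Gamma$ satisfies \eqref{motion} and \eqref{navier} if and only if $u$ solves the \emph{analytic problem}
\begin{equation}\label{analytic}
\begin{cases}
\pat u+a[u]\,\pax^4u=f[u]&\text{in }I\times[0,1]\,,\\
\pax^2u=0\,,\quad\pax^3u=g[u]&\text{on }I\times\{0,1\}\,.
\end{cases}
\end{equation}

\begin{rem}\label{lipschitz}
The terms $a[v]$ and $f[v]$ are smooth functions of $x,v,\dots,\pax^3v$, while $g[v]$ involves only $\pax v$. Hence, on every bounded subset of $\{v\in X^{3+\alpha}(I):|v|\le r\}$, the maps $a,f$ into $X^\alpha(I)$ and the map $g$ into $C^{(1+\alpha)/4}(I)$ are bounded and Lipschitz, and $a$ has a positive lower bound. The constants do not depend on $I$ if $|I|\le1$.
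\end{rem}

\subsection{The linear problem}

The next statement is a special case of~\cite[Theorem~4.9]{Solonnikov}.

\begin{teo}[Solonnikov]\label{linear}
Let $I=[t_0,t_1]$ have length at most $1$, and let $a\in X^\alpha(I)$ satisfy $a\ge1/\lambda$ and $\|a\|_\alpha\le\lambda$ for some $\lambda>0$. Let $f\in X^\alpha(I)$, $g(\cdot,y)\in C^{(1+\alpha)/4}(I)$ and $u_0\in C^{4+\alpha}([0,1])$, with $u_0''(y)=0$ and $u_0'''(y)=g(t_0,y)$. Then the problem
\[
\pat u+a\,\pax^4u=f\,,\qquad\pax^2u(t,y)=0\,,\qquad\pax^3u(t,y)=g(t,y)\,,\qquad u(t_0,\cdot)=u_0
\]
has a unique solution $u\in X^{4+\alpha}(I)$, and
\begin{equation}\label{schauder}
\|u\|_{4+\alpha}\le C(\alpha,\lambda)\big(\|f\|_\alpha+\|g\|_{C^{(1+\alpha)/4}}+\|u_0\|_{C^{4+\alpha}}\big)\,.
\end{equation}
\end{teo}

Let us check the hypotheses of the general theorem. For the complementing condition, let $a_0>0$ and $p\ne0$ with $\operatorname{Re}p\ge0$, and let $w$ be a decaying solution of $pw+a_0w''''=0$ on a half-line, with $w''=w'''=0$ at the origin. Testing with $\overline w$ gives $p\int|w|^2+a_0\int|w''|^2=0$, so $w''=0$ and $w=0$. The boundary operators have positive order, so only the stated compatibility conditions are required. Finally, the constant does not depend on $|I|$, because $a,f,g$ can be extended to $[t_0,t_0+1]$, constant in time after $t_1$, with the same norms.

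\subsection{Short-time existence for the analytic problem}

\begin{prop}\label{short}
Let $u_0\in C^{4+\alpha}([0,1])$ satisfy $\|u_0\|_\infty<r$ and the boundary conditions in~\eqref{analytic}. Then, for some $\delta>0$, problem~\eqref{analytic} has a solution $u\in X^{4+\alpha}([0,\delta])$ with $u(0,\cdot)=u_0$.
\end{prop}

\begin{proof}
For $\delta\le1$ we consider the complete metric space
\[
\mathcal B=\big\{v\in X^{3+\alpha}([0,\delta]):\ v(0,\cdot)=u_0\,,\ \|v-u_0\|_{3+\alpha}\le r-\|u_0\|_\infty\big\}\,.
\]
For $v\in\mathcal B$, let $Sv$ be the solution given by Theorem~\ref{linear} with data $a[v],f[v],g[v],u_0$. If also $w\in\mathcal B$, then $Sv-Sw$ solves the linear problem with data
\[
a[v]\,,\qquad f[v]-f[w]+(a[w]-a[v])\,\pax^4Sw\,,\qquad g[v]-g[w]\,,\qquad0\,.
\]
By Remark~\ref{lipschitz} and~\eqref{schauder}, there is $C$ independent of $\delta$ such that
\[
\|Sv-u_0\|_{4+\alpha}\le C\,,\qquad\|Sv-Sw\|_{4+\alpha}\le C\|v-w\|_{3+\alpha}\,.
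\]
By~\eqref{small}, $S$ is a contraction of $\mathcal B$ for small $\delta$. Its fixed point is the desired solution.
\end{proof}

\subsection{From the geometric to the analytic problem}

We now show that all curves close to a given $C^1$ curve are graphs in one frame. The curves need not be embedded.

\begin{lemma}\label{graph}
Let $\gamma_*$ be a regular $C^1$ curve with endpoints on the axis and $\tau_2\ne0$ at both of them. There exist a frame and constants $\e,K>0$ with the following property. To every curve $\gamma$ with endpoints on the axis and $\|\gamma-\gamma_*\|_{C^1}\le\e$ we can assign an increasing $C^1$ diffeomorphism $\varphi$ of $[0,1]$ and a function $u\in C^1([0,1])$ such that
\[
\gamma\circ\varphi=\sigma+uN\,,\qquad|u|\le r/2\,,\qquad|u'|\le K\,,
\]
and $\varphi(x)$ depends continuously on $(x,\gamma)$.
\end{lemma}

\begin{proof}
By a partition of unity, we choose a smooth field $N$ with $\det(\gamma_*',N)>0$ on $[0,1]$ which equals $(1,0)$ or $(-1,0)$ near each endpoint. We extend all curves to $C^1$ maps on $\R$ which are affine outside $[0,1]$. By uniform continuity there are $c,\eta>0$ such that, for $x\in[0,1]$,
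\begin{equation}\label{transversal}
\det(p,N(x))\ge c\qquad\text{whenever }|\xi-x|\le\eta\text{ and }|p-\gamma_*'(\xi)|\le\eta\,.
\end{equation}
We fix $r>0$ with $r\|N'\|_\infty\le\eta/2$. For $\e\le\eta/2$ to be chosen, let $\sigma$ be a smooth curve, affine near the endpoints, with $\sigma(y)=\gamma_*(y)$ and $\|\sigma-\gamma_*\|_{C^1}\le\e$. By~\eqref{transversal} we have $J\ge c$, so $(\sigma,N,r)$ is a frame. The constants $C$ below do not depend on $\e$ or $\gamma$.

The function $F(x,\xi)=\det(\gamma(\xi)-\sigma(x),N(x))$ satisfies $|F(x,x)|\le C\e$, and $\partial_\xi F\ge c$ for $|\xi-x|\le\eta$. Hence, if $\e$ is small, $F(x,\cdot)$ has exactly one zero $\varphi(x)$ in $[x-\eta,x+\eta]$, and $|\varphi(x)-x|\le C\e<\eta$. This zero is continuous in $(x,\gamma)$, and it is $C^1$ in $x$ by the implicit function theorem. Since $\gamma(y)-\sigma(y)$ and $N(y)$ are both horizontal, $\varphi(y)=y$.

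The identity $F(x,\varphi(x))=0$ means that $\gamma\circ\varphi=\sigma+uN$ for some $u\in C^1$, and $|u|\le C\e\le r/2$ if $\e$ is small. Differentiating, and then taking the determinant with $N$, we find
\begin{equation}\label{phix}
\varphi'\,\gamma'(\varphi)=\sigma'+uN'+u'N\,,\qquad\varphi'=\frac{J(x,u)}{\det(\gamma'(\varphi),N)}\,.
\end{equation}
The second formula gives $0<\varphi'\le C$, so $\varphi$ is a diffeomorphism of $[0,1]$. The first one then bounds $u'$.
\end{proof}

\begin{lemma}\label{graphflow}
In the setting of Lemma~\ref{graph}, let $\gamma\in X^{4+\alpha}(I)$ be a family of regular curves with endpoints on the axis and $\|\hat\gamma_t-\gamma_*\|_{C^1}\le\e$ for all $t\in I$. Let $u(t,\cdot)$ be the function assigned to $\hat\gamma_t$. Then $u\in X^{4+\alpha}(I)$, and
\[
\gamma(t,\varphi(t,x))=\sigma(x)+u(t,x)N(x)
\]
for a family of increasing diffeomorphisms $\varphi\in X^{4+\alpha}(I)$. In particular, if $\gamma$ is a solution to the elastic flow, then $u$ solves~\eqref{analytic}.
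\end{lemma}

\begin{proof}
Composing the diffeomorphisms of Lemma~\ref{graph} with the inverse of the normalized arclength, we obtain the identity with $\varphi$ continuous in $(t,x)$. Thus $\varphi$ is a continuous solution of the $C^1$ equation $\det(\gamma(t,\varphi)-\sigma,N)=0$, whose derivative with respect to $\varphi$ is positive. It follows that $\varphi$ is $C^1$, hence Lipschitz, and that
\[
\pat\varphi=-\frac{\det(\pat\gamma,N)}{\det(\pax\gamma,N)}\,,\qquad\pax\varphi=\frac{J(x,u)}{\det(\pax\gamma,N)}\,,\qquad u=\frac{\langle\gamma-\sigma,N\rangle}{|N|^2}\,,
\]
where $\gamma$ and its derivatives are evaluated at $(t,\varphi(t,x))$. By induction, for $1\le j\le4$ the derivative $\pax^j\varphi$ is a smooth function of $x$ and of $(\pax^i\gamma)(t,\varphi)$ with $i\le j$. Since $\varphi$ is Lipschitz, $\pax^j\varphi$ has the H\"older regularity required of $\pax^j\gamma$, and $\pat\varphi$ that of $\pat\gamma$. So $\varphi\in X^{4+\alpha}(I)$, and then $u\in X^{4+\alpha}(I)$.
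\end{proof}

\begin{rem}
Every regular $C^{4+\alpha}$ curve $\gamma_0$ satisfying~\eqref{navier} is the initial datum of a solution. Indeed, the last condition in~\eqref{navier} forces $\tau_2\ne0$ at the endpoints. So we can apply Lemma~\ref{graphflow} to the constant family $\gamma_0$, with $\gamma_*=\hat\gamma_0$, and then Proposition~\ref{short}.
\end{rem}

\section{H\"older bounds}\label{secbounds}

In this section we fix a frame and a solution $u\in X^{4+\alpha}(I)$ of~\eqref{analytic}, where $I=[t_0,t_1]$ has length at most $1$. We assume that
\[
|u|\le r\,,\qquad|\pax u|\le K\,,\qquad\E(\Gamma_{t_0})\le E\,.
\]
Constants may depend on the frame and on $\mu,\alpha,K,E$, but not on $I$.

\subsection{Bound on $\|\pax u\|_{1/2}$}

\begin{lemma}\label{low}
For all $t,t'\in I$ we have
\begin{equation}\label{lowest}
\|u(t)\|_{H^2}\le C\,,\qquad\|u(t)-u(t')\|_{C^1}\le C|t-t'|^{1/8}\,.
\end{equation}
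In particular, $\|u\|_{1/2}+\|\pax u\|_{1/2}\le C$.
\end{lemma}

\begin{proof}
The coefficients $J$ and $|\pax\Gamma|$ lie between two positive constants, and $B$ is bounded. Hence~\eqref{kgraph} and Proposition~\ref{energy} give
\[
\int_0^1|\pax^2u|^2\de x\le C(1+E)\,,\qquad\int_I\int_0^1|\pat u|^2\de x\de t\le C\int_I\int_{\Gamma_t}V^2\de s\de t\le CE\,.
\]
So $w=u(t)-u(t')$ satisfies $\|w\|_{H^2}\le C$ and $\|w\|_{L^2}\le C|t-t'|^{1/2}$. The Gagliardo--Nirenberg inequality $\|w\|_{C^1}\le C\|w\|_{L^2}^{1/4}\|w\|_{H^2}^{3/4}$ completes the proof of~\eqref{lowest}. The last claim follows since $[\pax u]_{0,1/2}\le\sup_t\|\pax^2u(t)\|_{L^2}$.
\end{proof}

\subsection{Bound on $\|u\|_{4+\alpha}$}

\begin{prop}\label{top}
We have $\|u\|_{4+\alpha}\le C$, where $C$ depends in addition on $\|u(t_0)\|_{C^{4+\alpha}}$.
\end{prop}

\begin{proof}
Suppose first that $\alpha\le1/2$. By Lemma~\ref{low}, all coefficients are bounded in $X^\alpha(I)$, and $a[u]$ has a positive lower bound. So~\eqref{schauder} applies to $u$ with a uniform constant. We define $M\ge1$ and the length scale $h\in(0,1]$ by
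\[
M=1+\|u\|_{4+\alpha}=h^{-5/2-\alpha}\,,
\]
and we estimate the right-hand side of~\eqref{schauder} in terms of $h$.

We claim that
\begin{equation}\label{sup}
\|\pax^ju\|_\infty\le Ch^{3/2-j}\qquad\text{for }j=2,3,4\,.
\end{equation}
Fix $t$ and an interval of length $h$ in $[0,1]$. Since $[\pax u]_{0,1/2}\le C$, the difference quotient of $\pax u$ of order $j-1$ and step $h/(j-1)$ on this interval is bounded by $Ch^{3/2-j}$. By the mean value theorem, it equals $\pax^ju$ at some point of the interval. The oscillation of $\pax^4u$ on the interval is at most $Mh^\alpha=h^{-5/2}$, which proves~\eqref{sup} for $j=4$. Integrating, we obtain it for $j=3$ and then for $j=2$.

Next, let $j\in\{2,3\}$. By~\eqref{sup}, the increment of $\pax^ju$ over a distance $d$ in space is at most $Ch^{3/2-j}(d/h)$. Its increment over a time $d^4$ is at most
\[
Md^{4+\alpha-j}=h^{3/2-j}(d/h)^{4+\alpha-j}\,.
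\]
Both increments are also bounded by $Ch^{3/2-j}$. Distinguishing the cases $d\le h$ and $d>h$, we see that both are bounded by $Ch^{3/2-j}(d/h)^\alpha$. Therefore
\begin{equation}\label{holder}
\|\pax^ju\|_\alpha\le Ch^{3/2-j-\alpha}\qquad\text{for }j=2,3\,.
\end{equation}
In the same way, the increment of $\pax u$ over a time $d^4$ is at most $\min\{C,Md^{3+\alpha}\}\le C(d/h)^{1+\alpha}$, and so
\[
\|g[u]\|_{C^{(1+\alpha)/4}}\le Ch^{-1-\alpha}\,.
\]

By~\eqref{sup}, \eqref{holder} and~\eqref{product}, in the $X^\alpha$-norm of a product each factor $\pax^2u$ costs $h^{-1/2}$, each factor $\pax^3u$ costs $h^{-3/2}$, and there is one further factor $h^{-\alpha}$. The worst term in~\eqref{structure} is $b_1\,\pax^2u\,\pax^3u$, whence
\[
\|f[u]\|_\alpha\le Ch^{-2-\alpha}\,.
\]
Now~\eqref{schauder} gives $h^{-5/2-\alpha}=M\le Ch^{-2-\alpha}$. Thus $h^{-1/2}\le C$, and $M$ is bounded.

If $\alpha>1/2$, the case just proved bounds $\|u\|_{4+1/2}$, and hence $\|u\|_{3+\alpha}$. Remark~\ref{lipschitz} and one more application of~\eqref{schauder} then bound $\|u\|_{4+\alpha}$.
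\end{proof}

\section{Long-time existence}\label{seclong}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $T<\infty$ and that there are $\rho>0$ and times $t_n\nearrow T$ such that $|\tau_2(t_n,y)|\ge\rho$ for $y=0,1$. We may assume that $T-t_n\le1$. By Proposition~\ref{energy}, $\E(\gamma_t)\le E:=\E(\gamma_0)$ for all $t$. We will extend the solution beyond $T$.

\medskip\noindent\emph{Step 1: choice of the frame.}
Both endpoints of $\gamma_t$ are on the axis, so $\tau_2$ vanishes at some point by Rolle's theorem. Consequently,
\begin{equation}\label{length}
|\tau_2(t,y)|^2\le\Big(\int_{\gamma_t}|k|\de s\Big)^2\le E\,\ell(\gamma_t)\,,
\end{equation}
and $\rho^2/E\le\ell(\gamma_{t_n})\le E/\mu$. We consider the horizontal translates
\[
\gamma^n_t=\hat\gamma_t-\gamma_{t_n}(0)\,.
\]
Since $\int_0^1|\pax^2\hat\gamma|^2\de x=\ell^3\int_\gamma k^2\de s$, the curves $\gamma^n_{t_n}$ are bounded in $H^2$. After passing to a subsequence, they converge in $C^1$ to a curve $\gamma_*$. This curve is regular, has its endpoints on the axis, and satisfies $|\tau_2|\ge\rho$ there. We take the frame and the constants $\e,K$ given by Lemma~\ref{graph}.

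\medskip\noindent\emph{Step 2: the curves remain graphs up to time $T$.}
We claim that, for large $n$,
\begin{equation}\label{trapped}
\|\gamma^n_t-\gamma_*\|_{C^1}<\e\qquad\text{for all }t\in[t_n,T)\,.
\end{equation}
For large $n$ the inequality holds at $t=t_n$, and its left-hand side is continuous in $t$. If the claim fails, then for infinitely many $n$ there is a first time $t_n'\in(t_n,T)$ with $\|\gamma^n_{t_n'}-\gamma_*\|_{C^1}=\e$.

By Lemma~\ref{graphflow}, in $[t_n,t_n']$ the translated flow is the graph of a solution $u^n$ of~\eqref{analytic}, with $|u^n|\le r/2$ and $|\pax u^n|\le K$. By Lemma~\ref{low}, whose constant does not depend on $n$, the functions $u^n(t_n)$ are bounded in $H^2$ and
\[
\|u^n(t_n')-u^n(t_n)\|_{C^1}\le C(T-t_n)^{1/8}\longrightarrow0\,.
\]
So, along a subsequence, $u^n(t_n)$ and $u^n(t_n')$ converge in $C^1$ to the same function, whose graph is a regular curve. The constant speed reparametrizations $\gamma^n_{t_n}$ and $\gamma^n_{t_n'}$ of their graphs then have the same limit in $C^1$, namely $\gamma_*$. This contradicts the choice of $t_n'$.

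\medskip\noindent\emph{Step 3: extension of the graph.}
We fix $n$ such that~\eqref{trapped} holds, and we translate the flow so that $\gamma_{t_n}(0)=0$. For $t\in[t_n,T)$, let $u(t,\cdot)$ be the function which Lemma~\ref{graph} assigns to $\hat\gamma_t$. By Lemma~\ref{graphflow}, $u$ solves~\eqref{analytic} in $[t_n,T']$ for every $T'\in(t_n,T)$. By Proposition~\ref{top}, its norm in $X^{4+\alpha}([t_n,T'])$ is bounded independently of $T'$. Hence $u$ extends to a solution in $X^{4+\alpha}([t_n,T])$ with $|u|\le r/2$.

Proposition~\ref{short} with initial datum $u(T,\cdot)$ provides a solution in $[T,T+\delta]$ for some $\delta>0$. At time $T$ the two solutions have the same space derivatives, and the same time derivative by the equation. Together they form a solution $u\in X^{4+\alpha}([t_n,T+\delta])$.

\medskip\noindent\emph{Step 4: joining the parametrizations.}
We fix $T'\in(t_n,T)$ and a parametrization $\gamma\in X^{4+\alpha}([0,T'])$ of the flow. Let $\varphi$ be given by Lemma~\ref{graphflow} in $[t_n,T']$, and let $\chi:[t_n,T']\to[0,1]$ be smooth, equal to $0$ near $t_n$ and to $1$ near $T'$. We set
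\[
\widetilde\gamma(t,x)=
\begin{cases}
\gamma(t,x)&\text{if }t\in[0,t_n]\,,\\
\gamma\big(t,(1-\chi(t))\,x+\chi(t)\,\varphi(t,x)\big)&\text{if }t\in[t_n,T']\,,\\
\sigma(x)+u(t,x)N(x)&\text{if }t\in[T',T+\delta]\,.
\end{cases}
\]
A convex combination of increasing diffeomorphisms of $[0,1]$ is again one. Therefore $\widetilde\gamma\in X^{4+\alpha}([0,T+\delta])$ is a solution to the elastic flow, and it describes the curves $\gamma_t$ for $t<T$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDiana}]
At an endpoint, $\tau_2=0$ would imply $\tau_1=0$ by~\eqref{navier}, which is impossible. Since the initial curve is admissible, $\tau_2$ therefore stays positive at both endpoints. If $T<\infty$, Theorem~\ref{mainthm} gives $\liminf_{t\to T}\tau_2(t,y)=0$ for at least one $y\in\{0,1\}$.
\end{proof}

\end{document}
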